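\documentclass[a4paper,UKenglish,cleveref,numberwithinsect]{lipics-v2021}
\hideLIPIcs
\nolinenumbers
\usepackage{amsmath,amssymb,bm,algorithm,algpseudocode}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{Loop Synthesis for Quadratic Invariants by a Cayley Transform}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Theory of computation~Invariants}
\keywords{loop synthesis, quadratic invariants, Cayley transform}

\begin{document}
\maketitle

\begin{abstract}
Loop synthesis asks for a loop that maintains a prescribed invariant while
visiting infinitely many states. Hitarth, Kenison, Kov\'acs, and Varonka proved
that, for one quadratic equation over the rationals, the existence of such a loop
with affine updates is decidable, and that the loop can be constructed.

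We give a short proof of their theorem from first principles. One formula, a
Cayley transform, supplies the update whether or not the quadratic part is
degenerate, and a parity argument shows that no state repeats. A descent in the
style of Cassels supplies the initial state. The proof uses only linear algebra,
the binomial theorem, and the pigeonhole principle.
\end{abstract}

\section{Introduction}

An affine loop repeatedly applies a map $\bm{x}\mapsto M\bm{x}+\bm{t}$ to a vector
of rational variables. Although each step has degree one, the reachable states
may be tied together by polynomial equations of higher degree. These equations
are the invariants of the loop.

\subparagraph*{Loop Synthesis.}
In loop synthesis the equation is given and the loop is sought. To rule out loops
that stand still at one solution, the set of reachable states is required to be
infinite. Hitarth, Kenison, Kov\'acs, and Varonka~\cite{HKKV} solved this problem
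for a single quadratic equation. Their procedure decides whether an affine loop
exists and constructs one if so. When the equation has no terms of degree one,
the loop is linear \cite[Theorems 5.4 and 4.1]{HKKV}.

Their proof passes through normal forms. It diagonalises the quadratic part,
builds an update from a solution of Pell's equation, and excludes periodicity by
Niven's theorem. Terms of degree one are handled by completing the square when
the quadratic part is non-degenerate, and by four further cases when it is
degenerate. The initial state comes from cited algorithms for isotropic forms,
which rest on the theorems of Legendre, Hasse--Minkowski, and Meyer.

\subparagraph*{Our Contributions.}
We prove both theorems together (\cref{thm:main}), in the given coordinates and
without quoting any result on quadratic forms. There are two steps.
\begin{enumerate}
\item If the equation has a non-singular solution, a bounded search finds one
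  (\cref{sec:solve}). Otherwise its solutions are those of a linear system, and
  synthesis is immediate.
\item From a non-singular solution, we iterate the matrix $(I-K)^{-1}(I+K)$, where
  $K$ is read off from the coefficients of the equation. Skew-symmetry gives the
  invariant, and the evenness of $K$ gives infinitely many states
  (\cref{sec:cayley}).
\end{enumerate}
The tools are classical and are credited in \cref{sec:related}. What we contribute
is their combination into a proof that needs no normal forms and no case analysis
on the rank.

\subparagraph*{Paper Outline.}
\Cref{sec:prelims} fixes notation. \Cref{sec:solve,sec:cayley} provide the initial
state and the update, and \cref{sec:main} assembles the procedure.
\Cref{sec:conclusion} reviews earlier work and applies the method to a question
left open in~\cite{HKKV}.

\section{Preliminaries}\label{sec:prelims}

\subsection{Quadratic Equations and Forms}

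Throughout, $P\in\QQ[x_1,\dots,x_d]$ is a non-zero polynomial of degree at most
two, and a \emph{solution} is a point $\bm{x}\in\QQ^d$ with $P(\bm{x})=0$. After
clearing denominators, we may write
\[
  P(\bm{x})=\bm{x}^\T A\bm{x}+2\bm{b}^\T\bm{x}+c,
  \qquad
  G:=\begin{pmatrix}c&\bm{b}^\T\\ \bm{b}&A\end{pmatrix},
\]
where $G$ is a symmetric integer matrix. The equations that set a quadratic form
equal to a constant are those with $\bm{b}=\bm{0}$.

We index the coordinates of $\QQ^{d+1}$ by $0,\dots,d$ and write
$\bm{e}_0,\dots,\bm{e}_d$ for its standard basis. Put $\hat{\bm{x}}:=(1,\bm{x})$
and $B(\bm{u},\bm{v}):=\bm{u}^\T G\bm{v}$, so that
$P(\bm{x})=B(\hat{\bm{x}},\hat{\bm{x}})$.

\begin{definition}[Regular zero]
A vector $\bm{v}\in\QQ^{d+1}$ is a \emph{zero} of $G$ if $B(\bm{v},\bm{v})=0$.
A zero is \emph{regular} if $G\bm{v}\neq\bm{0}$.
\end{definition}

\subsection{Loops and Loop Synthesis}

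\begin{definition}[Affine and linear loops]
For $M\in\QQ^{d\times d}$ and $\bm{s},\bm{t}\in\QQ^d$, the \emph{affine loop}
$\langle M,\bm{s},\bm{t}\rangle$ has the states $\bm{x}(0)=\bm{s}$ and
$\bm{x}(n+1)=M\bm{x}(n)+\bm{t}$. It is \emph{linear} if $\bm{t}=\bm{0}$, and
\emph{non-trivial} if it has infinitely many distinct states. It \emph{satisfies}
$P=0$ if all its states are solutions.
\end{definition}

In homogeneous coordinates, the states are given by
\begin{equation}\label{eq:augmented}
  \hat{\bm{x}}(n)=\begin{pmatrix}1&\bm{0}^\T\\ \bm{t}&M\end{pmatrix}^{\!n}\hat{\bm{s}}.
\end{equation}

\section{Quadratic Equations: Finding an Initial State}\label{sec:solve}

Let $\norm{\cdot}$ be the maximum norm, and set $H:=\sum_{i,j}|G_{ij}|\geq1$ and
$R:=(2H)^{d+1}$. The following search bound is proved by Cassels'
descent~\cite{Cassels}, arranged so as to keep track of regularity.

\begin{lemma}\label{lem:small}
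If $G$ has a regular zero, then it has a regular zero $\bm{v}\in\ZZ^{d+1}$ with
$\norm{\bm{v}}\leq R$.
\end{lemma}

\begin{proof}
Take a regular integer zero $\bm{v}$ with $q:=\norm{\bm{v}}$ minimal. Thus
\begin{equation}\label{eq:minimal}
  \text{every integer zero of norm less than $q$ lies in $\ker G$.}
\end{equation}
Suppose that $q>R$. Cut $[0,1)^{d+1}$ into $R$ half-open cubes of side $1/(2H)$.
Modulo $\ZZ^{d+1}$, two of the points $k\bm{v}/q$ with $k=0,\dots,R$ fall into the
same cube. Subtracting them gives an integer $m$ with $0<m<q$ and a vector
$\bm{u}\in\ZZ^{d+1}$ such that
\[
  \bm{u}=\tfrac{m}{q}\bm{v}+\bm{y},\qquad \norm{\bm{y}}<\tfrac{1}{2H}.
\]
In particular, $\norm{\bm{u}}<m+1\leq q$ and $\norm{\bm{v}-\bm{u}}<q-m+1\leq q$.

As $\bm{v}$ is a zero, we have $B(\bm{u},\bm{v})=B(\bm{y},\bm{v})$ and
$B(\bm{u},\bm{u})=B(\bm{y},\bm{y})+\frac{2m}{q}B(\bm{y},\bm{v})$. Hence the integer
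vector
\[
  \bm{w}:=B(\bm{u},\bm{u})\,\bm{v}-2B(\bm{u},\bm{v})\,\bm{u}
        =B(\bm{y},\bm{y})\,\bm{v}-2B(\bm{y},\bm{v})\,\bm{y}
\]
has norm at most $3H\norm{\bm{y}}^2q<q$. Expanding the first expression gives
$B(\bm{w},\bm{w})=0$, so $G\bm{w}=\bm{0}$ by~\eqref{eq:minimal}. Therefore
$0=B(\bm{w},\bm{v})=-2B(\bm{u},\bm{v})^2$. Now
$\bm{0}=G\bm{w}=B(\bm{u},\bm{u})\,G\bm{v}$, so $B(\bm{u},\bm{u})=0$ as well. It
follows that $\bm{u}$ and $\bm{v}-\bm{u}$ are zeros. By~\eqref{eq:minimal} both lie
in $\ker G$, and then so does their sum $\bm{v}$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:start}
One can decide whether $G$ has a regular zero and, if so, compute a regular zero
of the form $\hat{\bm{s}}=(1,\bm{s})$.
\end{corollary}

\begin{proof}
By \cref{lem:small}, a finite search finds a regular zero $\bm{v}$ if there is one.
If $v_0\neq0$, divide by $v_0$. Otherwise choose $\bm{p}$ with
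$B(\bm{p},\bm{v})\neq0$ from the basis
$\bm{e}_0,\bm{e}_0+\bm{e}_1,\dots,\bm{e}_0+\bm{e}_d$, and put
$\hat{\bm{s}}:=\bm{p}-\frac{B(\bm{p},\bm{p})}{2B(\bm{p},\bm{v})}\bm{v}$.
This is a zero whose $0$th coordinate is $1$. It is regular because
$B(\hat{\bm{s}},\bm{v})=B(\bm{p},\bm{v})\neq0$.
\end{proof}

\section{Quadratic Forms: Finding an Update}\label{sec:cayley}

An integer matrix congruent to $I$ modulo $2$ has odd determinant and is therefore
invertible over $\QQ$. We use this fact both to define the update and to show that
it never returns to a state. The matrix $G$ is allowed to be singular.

\begin{lemma}\label{lem:cayley}
Let $S$ be a skew-symmetric matrix with even integer entries, and put $K:=SG$ and
$C:=(I-K)^{-1}(I+K)$. For every $\bm{v}\in\QQ^{d+1}$:
\begin{enumerate}
\item $B(C\bm{v},C\bm{v})=B(\bm{v},\bm{v})$;
\item if $K\bm{v}\neq\bm{0}$, then $\bm{v},C\bm{v},C^2\bm{v},\dots$ are pairwise
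  distinct.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $K$ is even, $I-K$ and $I+K$ are invertible, and so is $C$. The vector
$\bm{w}:=C\bm{v}$ is characterised by
\begin{equation}\label{eq:midpoint}
  \bm{w}-\bm{v}=SG(\bm{w}+\bm{v}).
\end{equation}
With $\bm{z}:=G(\bm{w}+\bm{v})$, we obtain
$B(\bm{w},\bm{w})-B(\bm{v},\bm{v})=\bm{z}^\T(\bm{w}-\bm{v})=\bm{z}^\T S\bm{z}=0$.

For the second claim, let $n\geq1$. The binomial theorem and the identity
$\binom{n}{2k+1}=\frac{n}{2k+1}\binom{n-1}{2k}$ give
\[
  (I-K)^n(C^n-I)=(I+K)^n-(I-K)^n=2n\,UK,
  \qquad
  U:=I+\sum_{k\geq1}\binom{n-1}{2k}\frac{K^{2k}}{2k+1}.
\]
The denominators in the finite sum $U$ are odd. Clearing them yields an integer
matrix congruent to $I$ modulo $2$, so $U$ is invertible. Thus
$K\bm{v}\neq\bm{0}$ implies $C^n\bm{v}\neq\bm{v}$, and hence
$C^{m+n}\bm{v}\neq C^m\bm{v}$ for all $m\geq0$.
\end{proof}

\section{The Procedure: Affine and Linear Loops}\label{sec:main}

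\begin{theorem}[Loops for Quadratic Equations~\cite{HKKV}]\label{thm:main}
Given a quadratic equation $P=0$ in $d$ variables over $\QQ$, one can decide
whether some non-trivial affine loop in $d$ variables satisfies it, and construct
such a loop if so. The constructed loop never repeats a state. It is linear if $P$
has no terms of degree one, so that for such $P$ the same procedure decides the
existence of a non-trivial linear loop.
\end{theorem}

\begin{proof}
If $d=1$, there are at most two solutions and so no non-trivial loop. Let $d\geq2$
and apply \cref{cor:start}.

\emph{Case 1: we obtain a regular zero $\hat{\bm{s}}$.}
Some coordinate $j\geq1$ of $G\hat{\bm{s}}$ is non-zero. Otherwise its $0$th
coordinate would equal $\hat{\bm{s}}^\T G\hat{\bm{s}}=0$, contrary to regularity.
Choose $i\in\{1,\dots,d\}\setminus\{j\}$ and apply \cref{lem:cayley} with
\[
  S:=2\,(\bm{e}_i\bm{e}_j^\T-\bm{e}_j\bm{e}_i^\T).
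\]
Row $0$ of $S$ vanishes, so by~\eqref{eq:midpoint} the matrix $C$ leaves the $0$th
coordinate unchanged. That is,
$C=\left(\begin{smallmatrix}1&\bm{0}^\T\\ \bm{t}&M\end{smallmatrix}\right)$ for some
$M$ and $\bm{t}$. Moreover, $(K\hat{\bm{s}})_i=2(G\hat{\bm{s}})_j\neq0$. By
\eqref{eq:augmented} and \cref{lem:cayley}, the states of
$\langle M,\bm{s},\bm{t}\rangle$ are pairwise distinct solutions. If
$\bm{b}=\bm{0}$, then $K\bm{e}_0=cS\bm{e}_0=\bm{0}$, so $C\bm{e}_0=\bm{e}_0$ and
$\bm{t}=\bm{0}$.

\emph{Case 2: $G$ has no regular zero.}
The solutions then form the set $Z=\{\bm{x}\in\QQ^d: G\hat{\bm{x}}=\bm{0}\}$. It is
empty or an affine subspace, and Gaussian elimination computes it. If
$|Z|\leq1$, no non-trivial loop exists. Otherwise choose distinct
$\bm{r},\bm{s}\in Z$. The loop $\langle 2I,\bm{s},-\bm{r}\rangle$ has the pairwise
distinct states $\bm{r}+2^n(\bm{s}-\bm{r})\in Z$. If $\bm{b}=\bm{0}$, the system
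defining $Z$ reads $c=0$ and $A\bm{x}=\bm{0}$, so we can take $\bm{r}=\bm{0}$.
\end{proof}

\Cref{alg:loop} records the procedure.

\begin{algorithm}[ht]
\caption{Synthesise a loop satisfying a quadratic equation}\label{alg:loop}
\begin{algorithmic}[1]
\Require the matrix $G$ of a quadratic polynomial in $d\geq2$ variables.
\If{\cref{cor:start} yields a regular zero $\hat{\bm{s}}$}
  \State choose distinct $i,j\geq1$ with $(G\hat{\bm{s}})_j\neq0$, and set
    $K:=2(\bm{e}_i\bm{e}_j^\T-\bm{e}_j\bm{e}_i^\T)G$
  \State \Return $\langle M,\bm{s},\bm{t}\rangle$, where
    $\left(\begin{smallmatrix}1&\bm{0}^\T\\ \bm{t}&M\end{smallmatrix}\right)
    =(I-K)^{-1}(I+K)$
\ElsIf{$G\hat{\bm{x}}=\bm{0}$ has two distinct solutions $\bm{r},\bm{s}$}
  \State \Return $\langle 2I,\bm{s},-\bm{r}\rangle$, taking $\bm{r}=\bm{0}$ if possible
\Else
  \State \Return ``\textsc{no loop}''
\EndIf
\end{algorithmic}
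\end{algorithm}

\begin{corollary}\label{cor:criterion}
Let $d\geq2$. A non-trivial affine loop satisfies $P=0$ if and only if there are
at least two solutions. When $\bm{b}=\bm{0}$, a non-trivial linear loop satisfies
$P=0$ if and only if there is a non-zero solution.
\end{corollary}

\begin{proof}
The procedure answers negatively only when there is at most one solution. If
$\bm{b}=\bm{0}$, the solutions are closed under negation.
\end{proof}

\begin{remark}
In \cite[Corollary 5.5(1)]{HKKV}, the criterion for affine loops is stated as the
existence of a non-zero solution. The equation $(x-1)^2+y^2=0$ shows that two
solutions must be required instead. The statement of their main theorem is
unaffected.
\end{remark}

\begin{example}
A circle and a parabola need different constructions in~\cite{HKKV}. Here both
fall under Case~1 with $\bm{s}=(0,0)$.

For $P=2(x^2+y^2-3x-y)$ and $(i,j)=(2,1)$, \cref{eq:midpoint} reads
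$x'-x=4-4(y+y')$ and $y'-y=4(x+x')-12$. Solving for $(x',y')$ gives the update
\[
  (x,y)\leftarrow\tfrac{1}{17}\,(-15x-8y+52,\ 8x-15y+4).
\]
For $P=2(x^2-y)$ and $(i,j)=(1,2)$, it reads $x'-x=-4$ and $y'-y=-4(x+x')$, giving
\[
  (x,y)\leftarrow(x-4,\ y-8x+16).
\]
\end{example}

\section{Conclusion}\label{sec:conclusion}

\subsection{Related Work}\label{sec:related}

\subparagraph*{Loop Synthesis.}
\Cref{thm:main} is due to Hitarth et al.~\cite{HKKV}, and we know of no earlier
proof other than theirs. Two of their ideas reappear here: the update acts on just
two coordinates in Case~1, and it is a scaling in Case~2. Other approaches to
synthesis use constraint solving~\cite{HABK}, restrict the invariants to pure
difference binomials~\cite{KKV}, bound the bit size of the loop~\cite{AKSV}, or
describe the coefficients of all suitable loops by a polynomial
system~\cite{BMP}.

\subparagraph*{Solving Quadratic Equations.}
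Search bounds for zeros of quadratic forms, and their proof by approximation and
descent, are due to Cassels~\cite{Cassels}; see also \cite[\S6.8]{CasselsBook}.
Masser~\cite{Masser} extended them to inhomogeneous equations, and
Fukshansky~\cite{Fukshansky} obtained a bound for regular zeros with a better
exponent than ours. Thus \cref{lem:small} is not new as a statement. Giving up the
best exponent is what allows the short direct proof.

\subparagraph*{Cayley Transforms.}
The construction of automorphisms of a quadratic form from skew-symmetric matrices
goes back to Cayley and Hermite; see~\cite{Cayley}. In numerical analysis,
\cref{eq:midpoint} is the implicit midpoint rule for a skew-gradient system, which
is known to conserve quadratic invariants~\cite{Cooper,MQR}. The second part of
\cref{lem:cayley} is a variant of Minkowski's observation that an integer matrix
of finite order congruent to $I$ modulo $4$ is the identity~\cite{Minkowski}.

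\subsection{Discussion}

\subparagraph*{Cost.}
The search in \cref{cor:start} takes exponential time, so the specialised isotropy
algorithms cited in~\cite{HKKV} remain preferable in practice. They can replace
the search when applied to the restriction of $B$ to a complement of $\ker G$.
Every other step takes polynomial time. Since $R$ has polynomially many bits, the
output of \cref{alg:loop} has polynomial size.

\subparagraph*{Linear loops without an extra variable.}
By~\eqref{eq:augmented}, every affine loop becomes linear once a variable is
added. Hitarth et al.\ avoid the extra variable in some degenerate cases, and ask
which quadratic equations allow this \cite[Section 6.2]{HKKV}. The freedom in the
choice of $S$ answers their question for $d\geq3$.

\begin{proposition}
If $d\geq3$ and $P=0$ has two solutions, then one can construct a non-trivial
linear loop in $d$ variables that satisfies it.
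\end{proposition}

\begin{proof}
\Cref{cor:criterion} and \cref{thm:main} provide three distinct solutions. Suppose
that one of them, $\bm{s}$, has $A\bm{s}\notin\QQ\bm{b}$. As $d\geq3$, there are
linearly independent $\bm{p},\bm{q}\in\ZZ^d$ orthogonal to $\bm{b}$ with
$\bm{q}^\T A\bm{s}\neq0$. Let $S$ be $2(\bm{p}\bm{q}^\T-\bm{q}\bm{p}^\T)$, bordered
by a zero $0$th row and column. Then $K\bm{e}_0=\bm{0}$ and
$K\hat{\bm{s}}\neq\bm{0}$, so the argument of Case~1 gives a non-trivial linear
loop.

Otherwise $A\bm{x}=\lambda_{\bm{x}}\bm{b}$ for each of the three solutions
$\bm{x}$, and any two of them satisfy
\[
  0=P(\bm{y})-P(\bm{x})
   =(\lambda_{\bm{x}}+\lambda_{\bm{y}}+2)\,\bm{b}^\T(\bm{y}-\bm{x}).
\]
So either $\bm{b}^\T(\bm{y}-\bm{x})=0$ for some pair, or all three $\lambda$'s equal
$-1$. In both events some pair $\bm{x}\neq\bm{y}$ has
$(\bm{y}-\bm{x})^\T A(\bm{y}-\bm{x})
=(\lambda_{\bm{y}}-\lambda_{\bm{x}})\,\bm{b}^\T(\bm{y}-\bm{x})=0$.
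On the line through $\bm{x}$ and $\bm{y}$, the polynomial $P$ then has degree at
most one and two roots, so it vanishes identically. If the line contains the
origin, apply $2I$ to one of its non-zero points. If not, $\bm{x}$ and $\bm{y}$ are
linearly independent, and we choose $M$ with $M\bm{x}=\bm{y}$ and
$M(\bm{y}-\bm{x})=\bm{y}-\bm{x}$. Then $M^n\bm{x}=\bm{x}+n(\bm{y}-\bm{x})$.
\end{proof}

The hypothesis $d\geq3$ cannot be dropped. The circle $P=x^2+y^2+2x-3=0$ contains
$(1,0)$ and $(-3,0)$. If a matrix $M$ had an infinite orbit on this irreducible
conic, then $P(M\bm{x})$ would be a constant multiple of $P(\bm{x})$. Comparing
constant terms shows that the multiple is $1$. Then $M$ is orthogonal and
preserves the coordinate $x$, so $M^2=I$, a contradiction.

\begin{thebibliography}{99}

\bibitem{AKSV}
R.~Ait El Manssour, G.~Kenison, M.~Shirmohammadi, and A.~Varonka.
Simple linear loops: algebraic invariants and applications.
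arXiv:2407.09154, 2024.

\bibitem{BMP}
E.~Bayarmagnai, F.~Mohammadi, and R.~Pr\'ebet.
Beyond affine loops: a geometric approach to program synthesis.
arXiv:2505.00620, 2025.

\bibitem{Cassels}
J.~W.~S. Cassels.
Bounds for the least solutions of homogeneous quadratic equations.
\emph{Proc. Cambridge Philos. Soc.}, 51:262--264, 1955.

\bibitem{CasselsBook}
J.~W.~S. Cassels.
\emph{Rational Quadratic Forms}. Academic Press, 1978.

\bibitem{Cayley}
A.~Cayley.
A memoir on the automorphic linear transformation of a bipartite quadric function.
\emph{Philos. Trans. Roy. Soc. London}, 148:39--46, 1858.

\bibitem{Cooper}
G.~J. Cooper.
Stability of Runge--Kutta methods for trajectory problems.
\emph{IMA J. Numer. Anal.}, 7:1--13, 1987.

\bibitem{Fukshansky}
L.~Fukshansky.
Small zeros of quadratic forms with linear conditions.
\emph{J. Number Theory}, 108:29--43, 2004. arXiv:math/0402284.

\bibitem{HKKV}
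S.~Hitarth, G.~Kenison, L.~Kov\'acs, and A.~Varonka.
Linear loop synthesis for quadratic invariants.
In \emph{STACS 2024}, LIPIcs 289, article 41, 2024.
Numbering follows the extended version, arXiv:2310.05120.

\bibitem{HABK}
A.~Humenberger, D.~Amrollahi, N.~Bj{\o}rner, and L.~Kov\'acs.
Algebra-based reasoning for loop synthesis.
\emph{Formal Aspects Comput.}, 34(1), 2022. arXiv:2206.11495.

\bibitem{KKV}
G.~Kenison, L.~Kov\'acs, and A.~Varonka.
From polynomial invariants to linear loops.
In \emph{ISSAC 2023}. arXiv:2302.06323.

\bibitem{Masser}
D.~W. Masser.
How to solve a quadratic equation in rationals.
\emph{Bull. London Math. Soc.}, 30:24--28, 1998.

\bibitem{MQR}
R.~I. McLachlan, G.~R.~W. Quispel, and N.~Robidoux.
Unified approach to Hamiltonian systems, Poisson systems, gradient systems, and
systems with Lyapunov functions or first integrals.
\emph{Phys. Rev. Lett.}, 81:2399--2403, 1998.

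\bibitem{Minkowski}
H.~Minkowski.
Zur Theorie der positiven quadratischen Formen.
\emph{J. Reine Angew. Math.}, 101:196--202, 1887.

\end{thebibliography}
\end{document}
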